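# Cutoff at the entropic time for random Lindbladians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxation of an $N$-level open quantum system whose Hamiltonian and finitely many jump operators are built from Gaussian random matrices. We prove that the dynamics exhibits cutoff. In trace distance, every pure state reaches equilibrium at time $(1+o(1))\log N/h$, where $h$ is the rate at which the environment gains entropy. In diamond norm, cutoff occurs at twice that time. The result covers a GUE Hamiltonian with any fixed number of Ginibre or GUE jump operators, and a GUE Hamiltonian with unital noise on a single qubit. More generally, it covers every Lindbladian which is polynomial in GUE matrices and has a uniform Hilbert–Schmidt gap. Detailed balance is not assumed, and the stationary state need not be known.

## 1. Models and main results

### 1.1 Cutoff for random Lindbladians

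Take a large quantum system with a chaotic Hamiltonian and expose one of its qubits to noise. How long does the system remember its initial state, and does it forget gradually or all at once? Random Lindbladians are the standard model for such questions. Their spectra have been studied extensively, but a spectral gap does not determine the mixing time. To our knowledge, the leading order of the mixing time and the existence of a cutoff have remained open for these models. We settle both.

Fix integers $q,k,d\ge1$. Let $\mathcal P=M_q(\mathbb C)\otimes\mathbb C\langle x_1,\dots,x_k\rangle$ be the $*$-algebra of polynomials in $k$ noncommuting self-adjoint variables with matrix coefficients, and $\mathcal P_D$ the subspace of degree at most $D$. Let $X=(X_1,\dots,X_k)$ be independent $n\times n$ GUE matrices, with limiting spectrum $[-2,2]$, and put $N=qn$. Polynomials $H=H^*,L_1,\dots,L_d\in\mathcal P$, evaluated at $X$, define a generator on $M_N(\mathbb C)$:
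$$\mathcal L(Z)=\Gamma Z+Z\Gamma^*+\sum_{j=1}^d L_jZL_j^*,\qquad \Gamma=-iH-\frac12\sum_{j=1}^d L_j^*L_j .$$
We write $\Phi_t=e^{t\mathcal L}$. The polynomials stay fixed as $n\to\infty$, and *whp* means with probability tending to $1$.

A *GUE element* is a linear form in $q^2$ of the variables which evaluates to a nonzero real multiple of an $N\times N$ GUE matrix. A *Ginibre element* is a linear form in $2q^2$ of the variables which evaluates to a nonzero multiple of an $N\times N$ complex Ginibre matrix. Polynomials are *independent* if they involve disjoint sets of variables.

The initial state may be entangled with a reference system of dimension $R$, on which nothing acts. If $\Phi_t$ has a unique stationary state $\sigma$, and $\rho$ is a state on $\mathbb C^N\otimes\mathbb C^R$ with second marginal $\rho_R$, set
$$\Delta(t,\rho)=\tfrac12\|(\Phi_t\otimes\mathrm{id})(\rho)-\sigma\otimes\rho_R\|_1,\qquad t_{\rm mix}(\rho,\varepsilon)=\inf\{t:\Delta(t,\rho)<\varepsilon\}.$$
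Here $\|\cdot\|_1$ is the trace norm, and $\|\cdot\|_2$ below is the Hilbert–Schmidt norm. Let $\mathcal S_R$ be the set of pure states with $\rho_R=1/R$. Thus $\mathcal S_1$ consists of all pure states of the system.

**Theorem 1.1.** *Suppose that one of the following holds.*

- **(H1)** *$L_1$ and $L_2$ are Ginibre elements, independent of each other and of $H,L_3,\dots,L_d$.*
- **(H2)** *$d=1$, $H$ is a GUE element and $L_1$ is an independent Ginibre element.*
- **(H3)** *$\sum_j[L_j,L_j^*]=0$, $L_1$ is not a multiple of the identity, and $H$ or $L_2$ is a GUE element independent of $L_1$.*

*More generally, suppose only that*

- **(G)** *there are $C,\gamma>0$ such that whp $\|\Phi_t(Z)\|_2\le Ce^{-\gamma t}\|Z\|_2$ for all $t\ge0$ and all traceless $Z$.*

*Then there is $h\in(0,\infty)$, depending only on the polynomials, with the following property. For every $\varepsilon\in(0,1)$ and every sequence of integers $1\le R\le N$,*
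$$\frac{\max_{\rho}t_{\rm mix}(\rho,\varepsilon)}{\log(NR)}\to\frac1h\qquad\text{and}\qquad\frac{\min_{\rho\in\mathcal S_R}t_{\rm mix}(\rho,\varepsilon)}{\log(NR)}\to\frac1h$$
*in probability. In particular, there is cutoff in trace distance at $\log N/h$, uniformly over pure initial states ($R=1$), and cutoff in diamond norm at $2\log N/h$ ($R=N$).*

**Remark 1.2.** Cases (H1) and (H2) contain the ensemble of [7, 23]: a GUE Hamiltonian with $d\ge1$ Ginibre jump operators of any fixed strength. Case (H1) also says that adding two arbitrarily weak Ginibre jump operators to any polynomial model produces cutoff. Case (H3) contains a GUE Hamiltonian with GUE jump operators, a model of the type studied in [8]. With $q=2$ and $L_1=\mathrm{diag}(1,-1)$, it also contains a GUE Hamiltonian with one dephasing qubit. Some hypothesis is needed: for $H=0$ and a single Hermitian jump operator, the stationary state is not unique.

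The constant $h$ is an entropy rate, defined in (3.1) through the limiting trace $\tau(p)=\lim N^{-1}\mathrm{Tr}\,p(X)$. For Ginibre jump operators it reduces to the von Neumann entropy $\mathrm{Ent}$ of one integral operator.

**Proposition 1.3.** *Assume (H1) or (H2), and that all the $L_j$ are Ginibre elements of the same variance, independent of each other and of $H$. Let $g_0$ be the density operator on $L^2(0,\infty)$ with kernel $g_0(u,u')=\sum_j\tau(e^{u'\Gamma^*}L_j^*L_je^{u\Gamma})$. Then*
$$h=\frac{\log d+\mathrm{Ent}(g_0)}{\int_0^\infty\tau(e^{u\Gamma^*}e^{u\Gamma})\,du}.$$

**About the scope.** We bound the cutoff window only by $o(\log N)$. For non-unital models outside (H1) and (H2), such as amplitude damping of one qubit, we do not verify (G), so our result for them is conditional on it.

### 1.2 Singular vectors of left–right polynomials

The proof uses an estimate on maps that multiply by the same random matrices on both sides. A tensor $T=\sum_i a_i\otimes b_i\in\mathcal P\otimes\mathcal P$ acts on $M_N(\mathbb C)$ by $T_X(Z)=\sum_i a_i(X)Zb_i(X)$. Replacing $X$ by a free semicircular family and $Z$ by a Hilbert–Schmidt operator gives another action, whose norm is denoted by $\|T\|_{\min}$.

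The norm of $T_X$ can be much larger than $\|T\|_{\min}$, as the stationary state of a channel shows. The next statement says that any excess comes from polynomials of bounded degree. Let $E_D$ be the orthogonal projection of $M_N(\mathbb C)$ onto $\mathcal P_D(X)=\{p(X):p\in\mathcal P_D\}$.

**Theorem 1.4.** *For every $T\in\mathcal P\otimes\mathcal P$ and $\delta>0$,*
$$\lim_{D\to\infty}\limsup_{n\to\infty}\mathbb P\big[\|T_X(1-E_D)\|_{2\to2}>\|T\|_{\min}+\delta\big]=0.$$

### 1.3 Related works

For classical chains in a random environment, cutoff at an entropic time is well established. Examples include random regular graphs [20], other sparse random graphs [3], sparse stochastic matrices [5] and graphs with an added random matching [17]. The closest in method is the work of Bordenave and Lacoin [6], who deduce cutoff from strong convergence and a rapid decay inequality. We use the same two ingredients.

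Kastoryano, Reeb and Wolf [19] defined cutoff for quantum semigroups and proved it for certain tensor powers. Vernier [26] studied it for quadratic fermionic systems. These examples decompose into independent factors or modes. Cheng and Bao [12] prove concentration of mixing times over Haar-random initial states, and Cazeaux, Junge and Liu [9] bound mixing times of randomized Lindbladians designed for state preparation.

Random Lindbladians were studied in [7, 8, 14, 23]; see [22] for a survey. The spectral gap for a fixed number of jump operators was investigated in [7, 8, 23] by diagrammatic, perturbative and numerical methods. The threshold $\log(NR)$ is familiar from decoupling by Haar unitaries [15, 16]. Here the same few matrices act at all times, and the estimate holds for all inputs simultaneously.

Theorem 1.4 belongs to the theory of strong convergence initiated by Haagerup and Thorbjørnsen [18]. When the matrices on the left are independent of those on the right, there is no excess, by a theorem of Belinschi and Capitaine [2]. The form of Theorem 1.4 is that of the Akemann–Ostrand property of free groups [1]. Its proof begins with the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [10, 11].

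### 1.4 Proof outline

**The entropic method.** We record the times and types of the jumps in an environment Hilbert space. In the free limit, the state of this environment concentrates on $e^{ht+o(t)}$ dimensions. This is an equipartition statement in the spirit of [4], but it must hold from every initial state. Haagerup's inequality provides the uniformity.

**The lower bound.** The system, reference and environment together are in a pure state. The first two therefore also live on about $e^{ht}$ dimensions, which is too few until $e^{ht}\approx NR$.

**The upper bound.** Cut time into long blocks of fixed length $m$. On each block, the typical part of the channel has $\|\cdot\|_{\min}$ at most about $e^{-hm/2}$. By Theorem 1.4 it contracts at this rate off a space of bounded dimension. That space consists of matrices which are already spread out. After time $\log(NR)/h$, most of the state thus has a density of size $N^{o(1)}$, and (G) removes this factor in time $o(\log N)$.

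### 1.5 Organisation of the paper

Section 2 introduces the free limit and the environment. Section 3 states the entropic estimates and deduces Theorem 1.1 under (G). These estimates are proved in Section 4. Section 5 derives (G) from each of (H1)–(H3) and proves Proposition 1.3. Section 6 proves Theorem 1.4, using only Section 2.1.

## 2. The free limit and the environment

**Basic notation.** The operator norm is $\|\cdot\|$. For a linear map on matrices, $\|\cdot\|_{2\to2}$ and $\|\cdot\|_{\rm HS}$ are its operator and Hilbert–Schmidt norms on the Hilbert space $(M_N(\mathbb C),\|\cdot\|_2)$. Constants $C,c>0$ may change from line to line and depend on the polynomials, but never on $n$. We omit identity tensor factors, and we assume $\gamma\le1$.

### 2.1 Strong convergence and Haagerup's inequality

Let $\mathbf s$ be a free semicircular $k$-tuple and $\mathcal A=M_q(\mathbb C)\otimes C^*(\mathbf s)$, with its faithful trace $\tau$. We write $\|p\|_\tau=\tau(p^*p)^{1/2}$, and $\mathcal M$ for the von Neumann algebra generated by $\mathcal A$ on $L^2(\tau)$. Evaluation at $\mathbf s$ embeds $\mathcal P$ in $\mathcal A$. We refer to [21] for standard facts on free probability. The theorems of Voiculescu and of Haagerup–Thorbjørnsen [18] state that
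$$N^{-1}\mathrm{Tr}\,p(X)\to\tau(p),\qquad\|p(X)\|\to\|p(\mathbf s)\|\tag{2.1}$$
in probability, for every $p\in\mathcal P$.

Call a self-adjoint tuple $Y$ *admissible* if all its entries have norm at most $3$. The tuple $\mathbf s$ is admissible, and so is $X$ whp. Both (2.1) and Theorem 1.4 extend to limits of polynomials, uniformly over admissible tuples. We use this without comment, for instance for $\Phi_t$.

For $T=\sum a_i\otimes b_i$, put $|T|^2=\sum_{i,j}\tau(a_i^*a_j)\tau(b_i^*b_j)$. Then $|T|\le\|T\|_{\min}$, and (2.1) gives
$$N^{-1}\|T_X\|_{\rm HS}\to|T|.\tag{2.2}$$
We recall Haagerup's inequality, in the semicircular form due to Bożejko.

**Lemma 2.1.** *For $p\in\mathcal P_D$ and $T\in\mathcal P_D\otimes\mathcal P_D$,*
$$\|p(\mathbf s)\|\le C(D+1)^{3/2}\|p\|_\tau,\qquad\|T\|_{\min}\le C(D+1)^3|T|.$$

*Proof.* Treating matrix entries separately, we may take $q=1$. A Wick product of degree $r$ is a sum of $r+1$ operators $\sum_{u,v}\xi_{uv}\ell_u\ell_v^*$, where $u,v$ run over words of fixed lengths and $\ell_u$ is the corresponding product of creation operators. For words of a fixed length, the $\ell_u$ are isometries with orthogonal ranges. Each operator therefore has norm at most $(\sum|\xi_{uv}|^2)^{1/2}$, which is the $L^2$ norm of the Wick product. The same argument with $\ell_u\otimes\ell_{u'}$ gives the factor $(r+1)(r'+1)$ in bidegree $(r,r')$. Sum over degrees by Cauchy–Schwarz. ∎

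### 2.2 Jump records

We use the standard jump expansion [13]. A *record* $\omega\in\Omega_t$ is a possibly empty list of times $0<t_1<\dots<t_r<t$ and labels $j_1,\dots,j_r\in\{1,\dots,d\}$. We give $\Omega_t$ Lebesgue measure in the times and counting measure in the labels, so the empty record has mass one. For an admissible tuple on a Hilbert space $\mathcal K$, set
$$K_\omega=e^{(t-t_r)\Gamma}L_{j_r}\cdots e^{(t_2-t_1)\Gamma}L_{j_1}e^{t_1\Gamma}.$$
The Dyson series gives $\Phi_t(Z)=\int K_\omega ZK_\omega^*\,d\omega$ and $\int K_\omega^*K_\omega\,d\omega=1$.

The *environment* is $\mathcal E_t=L^2(\Omega_t)$. The map $V_t\xi=(K_\omega\xi)_\omega$ is an isometry from $\mathcal K$ to $\mathcal K\otimes\mathcal E_t$, and the dual semigroup is $\Phi_t^*(y)=V_t^*yV_t$. Concatenation of records gives $\mathcal E_{b+m}=\mathcal E_b\otimes\mathcal E_m$, and $V_{b+m}$ is $V_b$ followed by $V_m$.

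If $\Pi$ is a projection on $\mathcal E_t$ whose range has orthonormal basis $(e_i)$, define
$$\Phi^\Pi(Z)=\sum_iK_iZK_i^*,\qquad K_i=\int\overline{e_i(\omega)}K_\omega\,d\omega.$$
Then $\Phi_t=\Phi^\Pi+\Phi^{1-\Pi}$, and both terms are completely positive.

**Lemma 2.2.** *For every integer $j\ge\max(t,1)$ there is a sum $V_{t,j}=\sum_wp_w\otimes f_w$ of at most $e^{Cj}$ terms, with $p_w\in\mathcal P_{Cj}$ and $f_w\in\mathcal E_t$, such that $\|V_t-V_{t,j}\|\le e^{-j}$ for all admissible tuples. The projections $P_{t,j}$ onto the spans of the $f_w$ increase with $j$, and*
$$\operatorname{rank}P_{t,j}\le e^{Cj},\qquad\|(1-P_{t,j})V_t\|\le e^{-j}.\tag{2.3}$$

*Proof.* Let $a$ bound the norms of $\Gamma$ and the $L_j$. Expand $K_\omega$ into words in these $d+1$ letters. For a record with $r$ jumps, the words of length $l\geq r$ contribute at most
$$a^lt^{l-r}/(l-r)!\le(ea)^re^{eat-l}$$
in norm. These records have measure $(dt)^r/r!$. Squaring and integrating shows that the words of length $l$ contribute at most $e^{Ct-l}$ to $V_t$. Keep the words of length at most a sufficiently large multiple of $j$. ∎

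For a state $\phi$ on $\mathcal A$, let $G_t^\phi$ be the density operator on $\mathcal E_t$ with kernel $\phi(K_{\omega'}^*K_\omega)$. It satisfies $\mathrm{Tr}(G_t^\phi A)=\phi(V_t^*AV_t)$. We write $G_t=G_t^\tau$, and note that $\|G_t\|_2=|\Phi_t|$.

## 3. The entropic method: main arguments

We assume (G) in this section and the next. Times indexing environments are integers.

### 3.1 Typical subspaces

**Proposition 3.1.** *The limit*
$$h=\lim_{t\to\infty}\mathrm{Ent}(G_t)/t\tag{3.1}$$
*exists in $(0,\infty)$, and the following hold for every $\delta>0$.*

1. *There are $t_0$ and projections $Q_t$ on $\mathcal E_t$, of rank at most $e^{(h+\delta)t}$, such that $\|(1-Q_t)V_t\|\le\delta$ for all $t\ge t_0$. This holds at $\mathbf s$, and whp at $X$.*
2. *For all large $m$, there is a finite-rank projection $\Pi$ on $\mathcal E_m$ such that, at $\mathbf s$,*
$$\|V_m^*(1-\Pi)V_m\|\le\delta,\qquad\|\Phi^\Pi\|_{\min}\le e^{-(h-\delta)m/2}.$$

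### 3.2 Proof of Theorem 1.1 under (G)

Condition (G) makes $\sigma$ unique. Since $\mathcal L(1)$ is traceless,
$$\|\Phi_t(1)-1\|_2\le\int_0^t\|\Phi_u\mathcal L(1)\|_2\,du\le C\sqrt N.$$
Writing $\Phi_\infty(Z)=\mathrm{Tr}(Z)\sigma$, we deduce that whp
$$\|\sigma\|_2\le CN^{-1/2},\qquad\|\Phi_t\|_{2\to2}\le C,\qquad\|\Phi_t-\Phi_\infty\|_{2\to2}\le Ce^{-\gamma t}.\tag{3.2}$$
The function $\Delta(t,\rho)$ is nonincreasing in $t$ and convex in $\rho$.

**Lower bound.** Let $\rho=\psi\psi^*\in\mathcal S_R$ and $t=\lfloor\log(NR)/(h+2\delta)\rfloor$. Let $F$ project onto the support of the marginal of $Q_tV_t\psi$ on $\mathbb C^N\otimes\mathbb C^R$. By the Schmidt decomposition, $\operatorname{rank}F\le e^{(h+\delta)t}$. Moreover $\|(1-F)V_t\psi\|\le\delta$. Hence
$$\mathrm{Tr}(F\Phi_t\rho)\ge1-\delta^2,\qquad\mathrm{Tr}\big(F(\sigma\otimes\rho_R)\big)\le\frac{Ce^{(h+\delta)t/2}}{\sqrt{NR}}\to0.$$
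So whp $\Delta(t,\rho)\ge1-\delta^2-o(1)$ for all $\rho\in\mathcal S_R$. Now let $\delta\to0$.

**Upper bound.** Fix $0<\delta<\min(h,1)/8$. Take $m$ large and $\Pi$ as in Proposition 3.1(2). Put
$$\Psi_0=\Phi^\Pi,\qquad\Psi_1=\Phi^{1-\Pi},\qquad\theta=e^{-(h-\delta)m/2}.$$
For $Z\ge0$ we have $0\le\Psi_i(Z)\le\Phi_m(Z)$. Splitting a general matrix into four positive parts and using (3.2) gives $\|\Psi_i\|_{2\to2}\le C_0$, with $C_0$ independent of $m$. We may therefore assume
$$(2+C_0)\theta\le e^{-(h-2\delta)m/2}\le1/2.$$
By Theorem 1.4 and (2.1), there is $D$ such that, with probability at least $1-\delta$ for large $n$,
$$\|\Psi_0(1-E_D)\|_{2\to2}\le2\theta,\qquad\|\Psi_1^*(1)\|\le2\delta.\tag{3.3}$$
By (2.1) again, whp $\mathcal P_D(X)$ has a self-adjoint basis $(p_\alpha)$, orthonormal for $N^{-1}\mathrm{Tr}$, with $\sum_\alpha\|p_\alpha\|\le C_D$. We work on these events. None of them depends on the initial state.

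By convexity we may take $\rho$ pure. Restrict the reference system to the support of $\rho_R$. As in decoupling arguments [15], introduce the norm
$$\|Z\|_*=\sqrt N\,\|\rho_R^{-1/4}Z\rho_R^{-1/4}\|_2.$$
It is monotone on positive matrices. A map acting only on the system has the same norm for $\|\cdot\|_*$ as for $\|\cdot\|_2$. Hölder's inequality and the Schmidt decomposition give
$$\|Z\|_1\le\|Z\|_*,\qquad\|\rho\|_*=\sqrt N\,\mathrm{Tr}\sqrt{\rho_R}\le\sqrt{NR}.$$

Let $\mathrm{Tr}_1$ be the partial trace over the system. We claim that
$$Z\ge0,\quad\mathrm{Tr}_1Z\le\rho_R\quad\Longrightarrow\quad\|E_DZ\|_*\le C_D.\tag{3.4}$$
Indeed, $E_DZ=\sum_\alpha N^{-1}p_\alpha\otimes\mathrm{Tr}_1(p_\alpha Z)$. The partial trace lies between $\pm\|p_\alpha\|\rho_R$, so it equals $\rho_R^{1/2}Y_\alpha\rho_R^{1/2}$ with $\|Y_\alpha\|\le\|p_\alpha\|$. The claim follows from $\|p_\alpha\|_2=\sqrt N$ and $\|\rho_R^{1/4}Y_\alpha\rho_R^{1/4}\|_2\le\|Y_\alpha\|$.

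We penalize atypical blocks by setting $Z_j=(\Psi_0+\theta\Psi_1)^j\rho$. Since $0\le Z_j\le\Phi_{jm}\rho$, (3.4) applies to $Z_j$. Together with (3.3), it gives
$$\|Z_{j+1}\|_*\le(2+C_0)\theta\|Z_j\|_*+C_0C_D.$$

Expand $\Phi_{jm}\rho=\sum_{a\in\{0,1\}^j}\Psi_{a_j}\cdots\Psi_{a_1}\rho$, and let $\rho_j'$ be the sum of the terms with $\sum a_i\le3\delta j$. Then $0\le\rho'_j\le\theta^{-3\delta j}Z_j$, so
$$\|\rho'_j\|_*\le e^{3\delta hjm/2}\big(e^{-(h-2\delta)jm/2}\sqrt{NR}+2C_0C_D\big).\tag{3.5}$$
The traces of the terms define a probability law for $a$. By (3.3), each $a_i$ equals $1$ with conditional probability at most $2\delta$ given the past. Comparison with a binomial variable gives $1-\mathrm{Tr}\rho'_j\le2/(\delta j)$.

Choose
$$j=\Big\lceil\frac{\log(NR)}{(h-2\delta)m}\Big\rceil,\qquad u=\frac{3\delta}\gamma\log(NR).$$
Then $\|\rho_j'\|_*=O((NR)^{2\delta})$. Since $\Phi_\infty\Phi_{jm}\rho=\sigma\otimes\rho_R$, (3.2) yields
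$$\Delta(jm+u,\rho)\le Ce^{-\gamma u}\|\rho'_j\|_*+\frac2{\delta j}\to0,$$
uniformly in $\rho$. As $\delta$ is arbitrary, the upper bound follows. ∎

## 4. Analysis in the free limit I: concentration of the entropy

This section proves Proposition 3.1. Operators are evaluated at $\mathbf s$ unless stated otherwise.

### 4.1 Forgetting the initial state

**Lemma 4.1.** *We have $\|G_t\|_2\le Ce^{-\gamma t}$. There is a state $\varphi$ on $\mathcal A$ such that, for $y\in\mathcal A$,*
$$|\varphi(y)|\le C\|y\|_\tau,\qquad\|\Phi_b^*y-\varphi(y)\|_\tau\le Ce^{-\gamma b}\|y\|_\tau.\tag{4.1}$$
*If $b,m\ge1$ and $y=V_m^*AV_m$ for a bounded operator $A$ on $\mathcal E_m$, then also*
$$\|\Phi_b^*y-\varphi(y)\|\le C(b+m)^{3/2}e^{-\gamma b}\|A\|.\tag{4.2}$$

*Proof.* At $X$, (G) and (3.2) give $\|\Phi_t\|_{\rm HS}\le CNe^{-\gamma t}+C$. The first assertion follows from (2.2).

Passing to the limit in (G) gives $\|\Phi_tz\|_\tau\le Ce^{-\gamma t}\|z\|_\tau$ whenever $\tau(z)=0$. Taking $z=\mathcal L(1)$ shows that $\Phi_t(1)$ converges exponentially fast in $L^2(\tau)$ to some $\varsigma\ge0$. Hence $\|\Phi_tz-\tau(z)\varsigma\|_\tau\le Ce^{-\gamma t}\|z\|_\tau$ for all $z$. By duality, (4.1) holds with $\varphi(y)=\tau(\varsigma y)$.

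Finally, $\Phi_b^*y=V_{b+m}^*(1\otimes A)V_{b+m}$. By Lemma 2.2, this is within $3e^{-(b+m)}\|A\|$ of a polynomial of degree $C(b+m)$. Lemma 2.1 now turns (4.1) into (4.2). ∎

### 4.2 Compression from an arbitrary state

If a density operator $G$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let $I(G)$ be a random variable equal to $\log i$ with probability $\lambda_i$. By Ky Fan's principle,
$$\mathbb P[I(G)>x]=\min\{\mathrm{Tr}\,G(1-Q):Q\text{ a projection of rank at most }e^x\}.\tag{4.3}$$
Thus (2.3) gives $\mathbb P[I(G_t^\phi)>Cj]\le e^{-2j}$ for $j\ge t$ and every state $\phi$. In particular, the variables $I(G_t^\phi)/t$ are uniformly integrable. Define
$$h=\liminf_{m\to\infty}\mathbb E\,I(G_m^\varphi)/m<\infty.$$
We identify this with (3.1) in Section 4.3.

*Proof of Proposition 3.1(1).* Choose a large $m$ with $\mathbb E\,I(G_m^\varphi)\le(h+\delta)m$, and put $b=\lceil\sqrt m\,\rceil$.

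Construct an orthonormal sequence $(e_i)$ in $\mathcal E_m$ as follows. Start with an eigenbasis of the compression of $G_m^\varphi$ to the range of $P_{m,m}$, in decreasing order of eigenvalues. Continue with bases of the ranges of $P_{m,j+1}-P_{m,j}$, for $j\ge m$. Similarly, take a sequence $(e_i')$ in $\mathcal E_b$ adapted to the projections $P_{b,j}$, $j\ge b$. By (2.3), the isometries $V_m$ and $V_b$ put no mass outside the closed spans of these sequences.

Let $A=\sum_{i\le\operatorname{rank}P_{m,m}}(\log i)\,e_ie_i^*$. Then $\|A\|\le Cm$, and eigenvalue interlacing gives $\varphi(V_m^*AV_m)\le(h+\delta)m$. For $m$ large, (4.2) and (2.1) imply
$$\|\Phi_b^*(V_m^*AV_m)\|\le(h+\delta)m+1,\tag{4.4}$$
both at $\mathbf s$ and whp at $X$.

Write $t=r(b+m)+t'$ with $0\le t'<b+m$, and fix a unit vector $\xi$. In the state $V_t\xi$, measure the $r$ successive copies of $\mathcal E_b\otimes\mathcal E_m$ using the vectors $e'_{i'}\otimes e_i$. Call the outcomes $(i'_l,i_l)$, and let $Y_l=\log i'_l+\log i_l$.

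Conditionally on the earlier blocks, the system is in some state, and (2.3) and (4.4) apply to every state. By (2.3), the conditional second moment of $Y_l$ is bounded by a constant depending on $m$. The conditional mean of $\log i'_l$ is at most $Cb$. Outcomes $i_l>\operatorname{rank}P_{m,m}$ contribute at most $\sum_{j\ge m}C(j+1)e^{-2j}\le1$ to the conditional mean of $\log i_l$. So the conditional mean of $Y_l$ is at most
$$(h+\delta)m+Cb+2\le(h+2\delta)m-1.$$
Chebyshev's inequality for martingales shows that $\sum_lY_l\le x:=r(h+2\delta)m$, except with probability $O(1/r)$, uniformly in $\xi$.

The number of outcome sequences satisfying this bound is at most
$$\sum e^{(1+\delta)(x-\sum_lY_l)}\le e^{(1+\delta)x}\zeta(1+\delta)^{2r},$$
where $\zeta$ is the Riemann zeta function. Let $Q_t$ be the projection onto these outcomes, tensored with $P_{t',\lceil\sqrt t\rceil}$. Then $\|(1-Q_t)V_t\|\to0$. For $m$ and then $t$ large, $\operatorname{rank}Q_t\le e^{(h+C\delta)t}$. It remains to decrease $\delta$. ∎

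### 4.3 Equipartition

**Lemma 4.2.** *We have $I(G_t)/t\to h$ in probability. Moreover $h>0$, and (3.1) holds.*

*Proof.* By the preceding proof and (4.3), $\mathbb P[I(G_t^\phi)>(h+\delta)t]\to0$ for every state $\phi$ and every $\delta>0$. For $\phi=\varphi$, uniform integrability and the definition of $h$ then force $I(G_t^\varphi)/t\to h$ in probability.

We transfer the lower bound to $\tau$. Suppose that for arbitrarily large $t$ there is a projection $Q$ of rank at most $e^{(h-\delta)t}$ with $\mathrm{Tr}(G_tQ)\ge\eta>0$. Fix $b$, and let $P=P_{b,b}$ act on the first factor of $\mathcal E_b\otimes\mathcal E_{t-b}$. The range of $PQ$ lies in $\operatorname{ran}P\otimes\operatorname{ran}Q'$, for a projection $Q'$ on $\mathcal E_{t-b}$ of rank at most $e^{Cb}\operatorname{rank}Q$. Thus $PQP\le1\otimes Q'$. By (4.1) and (2.3),
$$\mathrm{Tr}(G_{t-b}^\varphi Q')\ge\mathrm{Tr}\big(G_t(1\otimes Q')\big)-Ce^{-\gamma b}\ge\eta-2e^{-b}-Ce^{-\gamma b}.$$
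For large fixed $b$, this contradicts the convergence for $\varphi$.

Next, $\mathrm{Tr}(G_tQ)\le\|G_t\|_2\sqrt{\operatorname{rank}Q}$, so Lemma 4.1 gives $h\ge2\gamma$. Finally, $\lambda_i\le1/i$ and Gibbs' inequality give
$$\mathbb E\,I(G)\le\mathrm{Ent}(G)\le(1+\delta)\,\mathbb E\,I(G)+\log\zeta(1+\delta).$$
With uniform integrability, this proves (3.1). ∎

*Proof of Proposition 3.1(2).* Write $m=b+m'$ with $b=\lceil\sqrt m\,\rceil$. Let $\Pi'$ project onto the eigenvectors of $G_{m'}$ with indices
$$e^{(h-\delta/2)m'}<i\le e^{(h+1)m'},$$
and set $\Pi=P_{b,b}\otimes\Pi'$.

The element $y=V_{m'}^*(1-\Pi')V_{m'}$ satisfies $0\le y\le1$, and $\tau(y)\to0$ by Lemma 4.2. Hence $\varphi(y)\to0$ by (4.1). By (2.3) and (4.2),
$$\|V_m^*(1-\Pi)V_m\|\le e^{-2b}+\|\Phi_b^*y\|\to0.$$

The Kraus operators $K_i$ of $\Phi^{\Pi'}$ are orthogonal in $L^2(\tau)$, with $\|K_i\|_\tau^2=\lambda_i\le1/i$. Therefore
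$$|\Phi^{\Pi'}|^2=\sum_i\lambda_i^2\le e^{-(h-\delta/2)m'}.$$
Replace the $K_i$ by their polynomial approximations from Lemma 2.2, with $j=\lceil(2h+2)m'\rceil$. This changes both $|\Phi^{\Pi'}|$ and $\|\Phi^{\Pi'}\|_{\min}$ by at most $3e^{-(h+1)m'}$. Lemma 2.1 gives
$$\|\Phi^{\Pi'}\|_{\min}\le Cm^3e^{-(h-\delta/2)m'/2}.$$
Now $\Phi^\Pi=\Phi^{\Pi'}\Phi^{P_{b,b}}$, and the second factor has at most $e^{Cb}$ Kraus operators, each of norm at most one. Since $b=o(m)$, the result follows. ∎

## 5. Analysis in the free limit II: the gap and the renewal structure

We complete the proof of Theorem 1.1 by checking (G) in each of the three cases. Let $L_0^2$ be the traceless subspace of $L^2(\tau)$.

### 5.1 A criterion

**Lemma 5.1.** *Condition (G) holds provided that*

- *(a) $\|\Phi_t\|_{\min}<1$ for some $t$, and*
- *(b) $\mathcal L$ has no eigenvalue in $i\mathbb R$ on $L_0^2$.*

*Proof.* By (a), $\|\Phi_t\|_{\min}\to0$. Take $t$ with $\|\Phi_t\|_{\min}<1/4$. Apply Theorem 1.4, and pass to the limit on polynomials orthogonal to $\mathcal P_D$. For a suitable $D$, we find that $\Phi_t$ has norm at most $1/2$ on $L^2(\tau)\ominus\mathcal P_D$. Its essential spectral radius is therefore at most $1/2$.

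If its spectral radius on $L_0^2$ were at least one, it would have an eigenvalue of modulus at least one with a finite-dimensional eigenspace. This space is invariant under $\mathcal L$, so $\mathcal L$ would have an eigenvalue with nonnegative real part. As $\Phi_t$ contracts $L^1(\tau)$, the real part would be zero, contrary to (b). Hence $\Phi_t\to0$ in norm on $L_0^2$.

Choose $t_1$ for which this norm and $\|\Phi_{t_1}\|_{\min}$ are both below $1/10$. Given $\eta>0$, there is $D$ such that $\|\Phi_{t_1}(1-E_D)\|_{2\to2}\le1/5$ with probability at least $1-\eta-o(1)$. By (2.1), whp $\Phi_{t_1}$ has norm at most $1/5$ on the traceless part of $\mathcal P_D(X)$. The projection $E_D$ preserves the trace, and $\eta$ is arbitrary. So whp $\Phi_{t_1}$ has norm at most $2/5$ on all traceless matrices. Since $\|\mathcal L\|_{2\to2}\le C$ whp, (G) follows. ∎

### 5.2 The unital case

Assume (H3), and let $s$ be the GUE element, normalized to variance one. It is semicircular and free from the algebra $\mathcal B$ generated by $M_q(\mathbb C)$ and the other variables. The corresponding Fock representation is
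$$L^2(\tau)=\bigoplus_{r\ge1}L^2(\mathcal B)^{\otimes r}.$$
Here $\mathcal B$ acts on the left on the first factor and on the right on the last. Left multiplication by $s$ is $\ell+\ell^*$, where $\ell\eta=1\otimes\eta$. Right multiplication by $s$ is built in the same way from $\eta\mapsto\eta\otimes1$. For $b\in\mathcal B$,
$$\ell^*b\ell=\tau(b),\qquad[\ell^*,s]=1-\ell\ell^*.\tag{5.1}$$
The operators $\ell,\ell^*$ commute with right multiplication by $\mathcal B$. The commutator of $\ell^*$ with right multiplication by $s$ is the projection onto $\mathbb C1$. Our use of these identities follows Voiculescu's dual systems [27].

Let $\mathcal H$ be either $L_0^2$ or the space of Hilbert–Schmidt operators on $L^2(\tau)$. In the latter case $\ell$ acts by left multiplication. For $\xi\in\mathcal H$, unitality gives
$$-2\operatorname{Re}\langle\xi,\mathcal L\xi\rangle=\sum_j\|[L_j,\xi]\|^2=\sum_j\|[L_j^*,\xi]\|^2.$$
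Thus the spectrum of $\mathcal L$ on $\mathcal H$ lies in the closed left half-plane.

Suppose it meets $i\mathbb R$. Such a point is on the boundary of the spectrum, so there is a sequence of unit approximate eigenvectors $\xi$. They asymptotically commute with all $L_j$ and $L_j^*$, and hence are approximate eigenvectors of $[H,\cdot\,]$. In either alternative of (H3), there is a real $\nu$ such that
$$\partial\xi:=s\xi-\xi s-\nu\xi\to0.$$
The operator $\partial$ is self-adjoint. The commutation relations above give, in both spaces,
$$\|(1-\ell\ell^*)\xi\|^2=\langle\xi,[\ell^*,\partial]\xi\rangle\le2\|\partial\xi\|\to0.$$

Put $\eta=\ell\ell^*\xi$ and $a=L_1-\tau(L_1)\in\mathcal B$. By (5.1), $a\eta$ is orthogonal to the range of $\ell$, whereas $\eta a$ belongs to it. Consequently
$$\|[a,\eta]\|\ge\|a\eta\|=\|a\|_\tau\|\eta\|\to\|a\|_\tau>0,$$
a contradiction. The spectrum therefore lies in the open left half-plane in both spaces, which gives (a) and (b).

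### 5.3 Renewal at Ginibre jumps

Assume (H1) or (H2). Call a label $j$ *special* if $L_j$ is a Ginibre element independent of $H$ and of the other jump operators.

**Waiting times.** From any state, the probability of seeing no special jump for a time $u$ is at most $Ce^{-cu}$.

Under (H1), this follows from $L_1^*L_1+L_2^*L_2\ge c>0$, a consequence of the Marchenko–Pastur law. Under (H2), we must show that $\|e^{u\Gamma}\|$ decays exponentially. Otherwise the dissipative operator $\Gamma$ has an approximate eigenvalue in $i\mathbb R$. With $s$ proportional to $H$, there are then unit vectors $\xi\in L^2(\tau)$ and a real $\nu$ such that $L_1\xi\to0$ and $(s-\nu)\xi\to0$. By (5.1), $(1-\ell\ell^*)\xi\to0$, and so $\|L_1\xi\|\to\|L_1\|_\tau>0$. This is a contradiction.

**Factorization.** An *excursion* $e$ is a record of arbitrary duration which ends with its only special jump. Let $B_e$ be the corresponding product of operators. The waiting time bound gives $\int B_e^*B_e\,de=1$, so $g(e,e')=\tau(B_{e'}^*B_e)$ is the kernel of a density operator $g$.

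Every record factors as $K_\omega=AB_{e_r}\cdots B_{e_1}$, where the final piece $A$ has no special jump. We claim that
$$\tau(K_{\omega'}^*K_\omega)=\mathbf 1_{r=r'}\,\tau(A'^*A)\prod_{i=1}^rg(e_i,e'_i).\tag{5.2}$$

Circular elements are $R$-diagonal [21, Lecture 15]. Hence the joint distribution does not change if each special $L_j$ is replaced by $u_jL_j$, where the $u_j$ are Haar unitaries, free from one another and from $\mathcal A$. This substitution leaves $\Gamma$ unchanged.

By freeness, a product of elements of $\mathcal A$ and letters $u_j^{\pm1}$, with at least one such letter, has trace zero if every element standing between two mutually inverse letters is centered. In $K_{\omega'}^*K_\omega$, only the middle element $A'^*A$ can stand in this position. We may thus replace it by its trace. The two adjacent unitaries then cancel if their labels agree, and otherwise the trace vanishes. The new middle element is $B_{e'_{r'}}^*B_{e_r}$. Induction proves (5.2), since the same argument shows that $g$ vanishes on excursions with different final labels.

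**Proof of (a).** The operators $B_e$ are not all proportional. Under (H1), compare very short excursions ending with $L_1$ and with $L_2$. Under (H2), note that $L_1\Gamma$ is not a multiple of $L_1$. So $g$ is not of rank one, and $\|g\|_2<1$.

By (5.2), $G_t=\bigoplus_rG_t^{(r)}$, where $r$ is the number of special jumps. Cauchy–Schwarz and $\int\|A\|_\tau^2\le1$, the integral being over final pieces of a given duration, yield $\|G_t^{(r)}\|_2\le\|g\|_2^r$.

Take $t=l^2$ with $l$ an integer. If there are fewer than $l$ special jumps, then one of the $l$ consecutive intervals of length $l$ has none. Therefore
$$\|G_t\|_2\le Cle^{-cl}+\sum_{r\ge l}\|g\|_2^r.$$
Approximating $e^{t\mathcal L}$ by its Taylor polynomial of order $Ct$, Lemma 2.1 gives $\|\Phi_t\|_{\min}\le Ct^3(\|G_t\|_2+e^{-t})$. This tends to zero as $l\to\infty$.

**Irreducibility.** We show that a projection $p\in\mathcal M$ satisfying
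$$(1-p)\Gamma p=(1-p)L_jp=0\quad\text{for all }j\tag{5.3}$$
is $0$ or $1$.

Suppose $0<\tau(p)<1$. By Kaplansky's density theorem, choose a self-adjoint $f\in\mathcal P$ with $\|f\|\le2$ and $\|f-p\|_\tau\le\delta$. Let $P$ project onto the top $r=\lfloor\tau(p)N\rfloor$ eigenvectors of $f(X)$. The spectral laws of $f$ and $p$ are within $\delta$ in quadratic Wasserstein distance, so whp $\|P-f(X)\|_2\le2\delta\sqrt N$. It follows that whp
$$\|(1-P)ZP\|_2\le C\delta\sqrt N\qquad\text{for }Z=\Gamma(X),L_1(X),\dots,L_d(X).\tag{5.4}$$

The rank $r$ projections have a $\delta$-net in operator norm of size at most $(C/\delta)^{2r(N-r)}$ [25]. Fix $P$ in the net, and take $Z'=L_2$ under (H1) and $Z'=\Gamma$ under (H2). The block $(1-P)L_1P$ has $2r(N-r)$ independent real Gaussian coordinates, with variance of order $1/N$. Conditionally on $L_1$, so does $(1-P)Z'P$, up to a shift. Hence (5.4) has probability at most $(C\delta)^{4r(N-r)}$, where $C$ may depend on $\tau(p)$. For small $\delta$, the union bound gives a contradiction.

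**Proof of (b).** Suppose that $\mathcal Lz=i\nu z$, with $\nu$ real and $0\ne z\in L_0^2$. Write $z=v|z|$ and $p=v^*v$. For every $t$,
$$e^{i\nu t}\tau(|z|)=\tau(v^*\Phi_tz)=\int\big\langle vK_\omega|z|^{1/2},\,K_\omega v|z|^{1/2}\big\rangle_\tau\,d\omega.$$
Each of the two families of vectors has total squared norm at most $\tau(|z|)$. Equality in Cauchy–Schwarz, and continuity in $\omega$, give
$$(1-p)K_\omega p=0,\qquad K_\omega v=e^{i\nu t}vK_\omega p.$$

Use records with no jump or one jump, and let $t\to0$. The first identity gives (5.3), so $p=1$ and $v$ is unitary. The second gives $v^*\Gamma v=\Gamma+i\nu$ and $L_jv=vL_j$. Taking traces shows that $\nu=0$.

We may now replace $z$ by its real or imaginary part and repeat the argument with $z=z^*$. Then $(1+v)/2$ is a projection satisfying (5.3), so $v=\pm1$. This contradicts $\tau(z)=0$, and completes the proof of Theorem 1.1. ∎

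### 5.4 Computation of $h$: proof of Proposition 1.3

All labels are special, and by symmetry $g=d^{-1}1_d\otimes g_0$. The mean duration of an excursion is $\bar u=\int_0^\infty\tau(e^{u\Gamma^*}e^{u\Gamma})\,du$. We must show that $h=\mathrm{Ent}(g)/\bar u$.

Consider a sequence of families of vectors in $L^2(\tau)$, each of total squared norm one. Say that subspaces $F$ *carry* them if their total squared distance to $F$ tends to zero. The least such total, for a given dimension, is the tail sum of the eigenvalues of the Gram operator.

By Lemma 4.2, the threshold dimension for carrying $(K_\omega)_{\omega\in\Omega_t}$ is $e^{ht+o(t)}$. By the computation leading to (5.2), the products $B=B_{e_r}\cdots B_{e_1}$ have Gram operator $g^{\otimes r}$. Their threshold therefore has exponential rate $\mathrm{Ent}(g)$ in $r$. Moreover, under the weights $\|B\|_\tau^2$, the durations of the excursions are i.i.d.

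First take $r=\lfloor(1-\delta)t/\bar u\rfloor$. Outside records of vanishing total weight, $K_\omega=K_{\omega'}B$ with $\omega'$ of duration at most $2\delta t$. Suppose $F$ carries the products $B$. Replace $B$ by its projection onto $F$, and $K_{\omega'}$ by its approximation from Lemma 2.2, with $j=\lceil2\delta t\rceil$. Since $\int K_{\omega'}^*K_{\omega'}\,d\omega'=1$, the total error tends to zero. So the span of $\mathcal P_{Cj}F$, of dimension at most $e^{C\delta t}\dim F$, carries the $K_\omega$. Thus $h\le\mathrm{Ent}(g)/\bar u+C\delta$.

Next take $r=\lceil(1+\delta)t/\bar u\rceil$. Outside a set of vanishing weight, $B=(L_iK_{\omega'})K_\omega$, with $\omega\in\Omega_t$ and $\omega'$ of duration at most $2\delta t$. For each $\omega$, the continuations $W=L_iK_{\omega'}$ satisfy $\int W^*W\le1$. Their polynomial approximations have total squared error $O(te^{-2j})$. The same argument gives $\mathrm{Ent}(g)/\bar u\le h+C\delta$. Let $\delta\to0$. ∎

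## 6. Singular vectors of left–right polynomials: proof of Theorem 1.4

We first show that $T_X$ has boundedly many outlying singular values on average. A smoothed projection onto their singular vectors is then stable under noise, so it is close to a low-degree function of the Gaussian entries. Unitary invariance identifies such functions.

Put $S_X=T_X^*T_X$, $\vartheta=\|T\|_{\min}^2$ and $\Lambda=\max(1,\max_i\|X_i\|/3)$. Choose constants $K>\vartheta+1$ and $a$ with $\|S_X\|_{2\to2}\le K\Lambda^a$. The Gaussian tail bound for the GUE norm gives $\mathbb P[\Lambda>x]\le Ce^{-cnx^2}$ for $x\ge1$. Hence
$$\mathbb E\big[(4\Lambda^a)^l;\ \Lambda>1\big]\le Ce^{-cn}\qquad\text{for }l\le cn.\tag{6.1}$$
In this section, traces of functions of $S_X$ are taken over the $N^2$-dimensional space $M_N(\mathbb C)$.

### 6.1 Counting outliers

**Lemma 6.1.** *If $f$ is smooth, real and compactly supported in $(\vartheta,\infty)$, then $\mathbb E\,\mathrm{Tr}f(S_X)=O(1)$.*

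*Proof.* We use the polynomial method of [10, 11]. Let $\chi$ be a real polynomial of degree at most $l$, where $l\ge1$, with $|\chi|\le1$ on $[0,K]$. The map $Z\mapsto AZB$ has trace $\mathrm{Tr}A\,\mathrm{Tr}B$. The genus expansion of GUE moments therefore gives
$$N^{-2}\,\mathbb E\,\mathrm{Tr}\chi(S_X)=\psi(n^{-2}),$$
for a polynomial $\psi$ of degree at most $Cl$. Here $\psi(0)=\int\chi\,d\mu$, where $\mu$ is the distribution of $T^*T$ under $\tau\otimes\tau$. It is supported in $[0,\vartheta]$.

The extremal property of Chebyshev polynomials gives $|\chi(x)|\le(4x/K)^l$ for $x\ge K$. By (6.1), $|\psi(n^{-2})|\le2$ for $n\ge n_0=C_1l^2$, where $C_1$ is a large integer.

Every point of $J=[0,n_0^{-2}]$ is within $n_0^{-3}$ of one of these points $n^{-2}$. Markov's inequality for polynomials gives $\|\psi'\|_J\le2(Cl)^2n_0^2\|\psi\|_J$, where $\|\cdot\|_J$ is the supremum on $J$. Thus
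$$\|\psi\|_J\le2+2(Cl)^2n_0^{-1}\|\psi\|_J.$$
For large $C_1$ this implies $\|\psi\|_J\le4$, and consequently
$$|\psi(n^{-2})-\psi(0)|\le Cl^6n^{-2}\qquad\text{for }n\ge C_1l^2.\tag{6.2}$$

Expand $f$ in Chebyshev polynomials on $[0,K]$. Its coefficients decay faster than any power. Let $f_n$ be the truncation at degree $\lfloor\sqrt{n/C_1}\rfloor$, so that $|f-f_n|=O(n^{-2})$ on $[0,K]$. Summing (6.2) and using $\int f\,d\mu=0$ gives $\mathbb E\,\mathrm{Tr}f_n(S_X)=O(1)$. Replacing $f_n$ by $f$ costs $O(1)$ on $\{\Lambda=1\}$, and $o(1)$ on its complement by (6.1). ∎

### 6.2 Noise stability

Fix $\eta\in(0,1)$, and take $f$ as in Lemma 6.1, with $0\le f\le1$ and $f=1$ on $[\vartheta+\eta,K]$. Put $F=F(X)=f(S_X)$. Let $F=\sum_jF_j$ be its Hermite expansion in the Gaussian entries of $X$, and $F_{\le D}=\sum_{j\le D}F_j$.

**Lemma 6.2.** *We have $\mathbb E\|F_{\le D}\|_{\rm HS}^2\le C$ and $\limsup_n\mathbb E\|F-F_{\le D}\|_{\rm HS}^2\le C/D$, with $C$ independent of $D\ge1$.*

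*Proof.* Apply Lemma 6.1 to a nonnegative function equal to one on the support of $f$. This gives $\mathbb E\operatorname{rank}F\le C$, and hence the first bound.

Let $X'=e^{-1/D}X+\sqrt{1-e^{-2/D}}\,\tilde X$, where $\tilde X$ is an independent copy of $X$. If $X$ and $\tilde X$ are admissible, then $\|S_X-S_{X'}\|_{2\to2}\le C/\sqrt D$. Fourier inversion shows that $f$ is Lipschitz for the operator norm. On this event, therefore,
$$\|F(X)-F(X')\|_{\rm HS}^2\le\frac CD\big(\operatorname{rank}F(X)+\operatorname{rank}F(X')\big).$$
The complementary event contributes $O(N^2e^{-cn})$ to the expectation. On the other hand, Mehler's formula gives
$$\mathbb E\|F(X)-F(X')\|_{\rm HS}^2=2\sum_j(1-e^{-j/D})\,\mathbb E\|F_j\|_{\rm HS}^2\ge\mathbb E\|F-F_{\le D}\|_{\rm HS}^2.$$
This proves the second bound. ∎

### 6.3 Equivariant functions of low degree

**Lemma 6.3.** *For fixed $D$, $\|F_{\le D}(1-E_D)\|_{2\to2}\to0$ in probability.*

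*Proof.* The map $(X,Z)\mapsto F(X)Z$ is equivariant under simultaneous conjugation by $U(n)$. Conjugation acts orthogonally on the Gaussian entries, so $F_{\le D}(X)Z$ is equivariant too.

The first fundamental theorem of matrix invariants [24] states that every equivariant polynomial map of $n\times n$ matrices is a linear combination of words multiplied by products of traces of words. It applies after complexifying $X$, since $U(n)$ is Zariski dense in $GL_n(\mathbb C)$. Apply it to the $q^2$ blocks of $F_{\le D}(X)Z$. Only terms of degree at most $D$ in $X$ and degree one in $Z$ are needed. In each term, a block of $Z$ occurs either in the word or in one trace. For each $X$ we thus obtain
$$F_{\le D}(X)Z=\Theta_X(Z)+\sum_\alpha a_\alpha(X)\,\mathrm{Tr}\big(b_\alpha(X)Z\big),$$
where $\Theta\in\mathcal P_D\otimes\mathcal P_D$ and $a_\alpha,b_\alpha\in\mathcal P_D$ may depend on $X$. The last sum vanishes for $Z\perp\mathcal P_D(X)$. Hence $F_{\le D}(1-E_D)=\Theta_X(1-E_D)$.

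The space $\mathcal P_D\otimes\mathcal P_D$ is finite-dimensional. By (2.1) and (2.2), whp all its elements simultaneously satisfy
$$\|\Theta_X\|_{2\to2}\le C_D|\Theta|,\qquad\|\Theta_X\|_{\rm HS}\ge N|\Theta|/2.$$
As $E_D$ has bounded rank, $\|\Theta_X(1-E_D)\|_{\rm HS}\ge N|\Theta|/4$ for large $n$. It follows that
$$\|F_{\le D}(1-E_D)\|_{2\to2}\le\frac{4C_D}N\|F_{\le D}\|_{\rm HS},$$
and Lemma 6.2 concludes the proof. ∎

*Proof of Theorem 1.4.* On $\{\Lambda=1\}$ we have $S_X\le\vartheta+\eta+KF$. Therefore
$$\|T_X(1-E_D)\|_{2\to2}^2\le\vartheta+\eta+K\|F-F_{\le D}\|_{\rm HS}+K\|F_{\le D}(1-E_D)\|_{2\to2}.$$
By Lemmas 6.2 and 6.3, the last two terms have sum greater than $\eta$ with probability at most $C_\eta/D+o(1)$. Choose $\eta$ with $2\eta<\delta^2$, and let $n\to\infty$ and then $D\to\infty$. ∎
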